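\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\Xb}{\overline X}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[Averaging with Any Number of Timescales]{A Deficiency Zero Theorem for Stochastic Chemical Reaction Networks with Any Number of Timescales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider stochastic mass action networks in which the copy number of each species and the flux of each reaction are of the order of their own power of a large parameter $N$. We prove an averaging principle when the fast subnetworks are weakly reversible at all speeds and have deficiency zero, or more generally are complex balanced. The numbers of timescales, linkage classes and conservation laws are arbitrary, and so are the complexes and the slow reactions. Fast species with $O(1)$ copies are allowed under an irreducibility condition. After an initial layer, the abundant species converge uniformly to the solution of an explicit differential-algebraic system, and the occupation measure of the other species converges to a conditioned product of Poisson distributions. No tightness or stability property is assumed: there may be boundary equilibria, and the fastest species, taken alone, may be bistable. The proof uses maxima of affine functions, with corrections built from the occupation measure of the process itself.
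\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The state of a \emph{stochastic chemical reaction network} (CRN) is the vector $x\in\N^n$ of the copy numbers of species $S_1,\ldots,S_n$. A reaction $y\to y'$ between two \emph{complexes} $y,y'\in\N^n$ replaces $x$ by $x-y+y'$. Under mass action kinetics its rate is proportional to
\[
x^{(y)}=\prod_{i=1}^n x_i(x_i-1)\cdots(x_i-y_i+1).
\]
When copy numbers and rates spread over several orders of magnitude, one would like to replace the fast coordinates by their equilibrium and keep a closed equation for the slow ones. Two features of CRNs make such an \emph{averaging principle} difficult to prove.
\begin{enumerate}
\item \textsc{Many Timescales.} A species with $N^\alpha$ copies, subject to $N^\beta$ reactions per unit of time, moves in a time $N^{\alpha-\beta}$. Each species may thus have its own timescale. A Lyapunov function such as the entropy is dominated by the most abundant species and says little about the others.
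\item \textsc{The Boundary.} A reaction stops when one of its reactants is missing. An abundant species may be driven towards a boundary equilibrium. A species with few copies may hit zero repeatedly, blocking the reactions which would restore the balance.
\end{enumerate}
We show that both difficulties can be overcome under conditions which are read on the reactions and on their exponents, for all values of the rate constants.

\subsection{A Hierarchy of Timescales}\label{secEx}
Our starting point is the work of Laurence and Robert~\cite{LR} on $k$-unary CRNs, whose complexes are $\emptyset$ and one multiple $k_iS_i$ of each species. When the external inputs are multiplied by $N$, species $i$ has $N^{1/k_i}$ copies. They prove an averaging principle with any number of timescales. Their a priori bounds come from couplings with one-dimensional queues, which use the fact that a complex contains a single species. The limit is then identified by induction, starting from the fastest species.

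These CRNs are weakly reversible and have deficiency zero. It is natural to ask whether these two properties, rather than the form of the complexes, are behind the result. Consider the network
\begin{equation}\label{ex1}
\emptyset\xrightleftharpoons[12]{6N}S_1+S_2\xrightleftharpoons[1]{1}2S_1+S_3\xrightleftharpoons[1]{7}3S_1+S_4,
\end{equation}
which has both properties. All its fluxes are of order $N$ when the copy numbers are of order $N^{1/5}$, $N^{4/5}$, $N^{3/5}$ and $N^{2/5}$. If the scaled values of $S_2,S_3,S_4$ are frozen at $1$, the fastest species follows the bistable equation $\dot z=-(z-1)(z-2)(z-3)$. The first step of the induction therefore fails. Our theorem nevertheless applies to this network, and the limit does not depend on the basin in which $S_1$ starts.

\subsection{The General Scaling}
We work with the scaling of Kang and Kurtz~\cite{KK}: species $i$ has about $N^{\alpha_i}$ copies, and reaction $r$ has a flux of order $N^{\beta_r}$. For a threshold $b$, the \emph{fast network} $\cG_b$ is made of the reactions with $\beta_r\ge b$, restricted to the fast species with $\alpha_i<b$. Our main result, Theorem~\ref{Main}, states that the averaging principle holds when these networks have deficiency zero and each of their reactions can be undone by reactions which are at least as fast. If some species have $O(1)$ copies, an irreducibility condition is added. Corollary~\ref{Inputs} is the special case of large external inputs. It contains the main theorem of~\cite{LR} and covers the network~\eqref{ex1}.

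\subsection{Literature}
Averaging for martingale problems is developed in Kurtz~\cite{Kurtz}, and applied to CRNs in \cite{BKPR,KK,KKP}. The general theorems of these references take the stochastic boundedness and the ergodic behavior of the fast components as hypotheses, to be checked for each model. Enger and Pfaffelhuber~\cite{EP} treat fast subsystems of first order. The product form of Anderson, Craciun and Kurtz~\cite{ACK} indicates what the averaged rates should be for a complex balanced fast subsystem with $O(1)$ copies; see~\cite{ACaK} for limit theorems with two scales. A specific model with three timescales is analyzed in~\cite{FRZ}.

For deterministic systems, the reductions with several timescales of~\cite{CT,KLRSW} are local, and require each nested fast subsystem to be hyperbolically attractive. Mielke, Peletier and Stephan~\cite{MPS} obtain a global result with two speeds, under detailed balance and a uniqueness condition on the fast equilibria.

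Two long-standing conjectures on weakly reversible networks with fixed rates were settled recently: persistence by OpenAI~\cite{OAI}, and positive recurrence by Cappelletti and Cuniberti~\cite{CC} and by Peng, Deng, Zou and Li~\cite{PDZL}. These works do not address multiscale limits, but Section~\ref{secU} owes two ideas to them. The first is the affine approximation with an arbitrary tolerance of~\cite{OAI}, of which Lemma~\ref{Affine} is a version with a margin. The second, from~\cite{CC,PDZL}, is to add a bounded correction to each affine function, using Dickson's lemma. Our correction is obtained differently, from the occupation measure. Testing a measure against its own log-density is in the spirit of the entropy method of~\cite{GPV}. The entropy function goes back to Horn and Jackson~\cite{HJ}, and is also the tool of identification in~\cite{LR}.

\subsection{Outline of the Paper}
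Section~\ref{secM} introduces the model and states the results. The proof has four steps.
\begin{enumerate}
\item Section~\ref{secE} describes the equilibria of the fast networks.
\item Section~\ref{secU} shows that the fast species keep their orders of magnitude up to factors $N^{\pm\eps}$. Such rough bounds suffice, since the timescales are separated by powers of $N$.
\item Section~\ref{secF} shows that the fast species reach equilibrium, starting from the \emph{most abundant} ones. The entropy cannot be used as it stands, because a small error on the rate of a very fast reaction may outweigh the dissipation of a slower one. We round its slopes by Diophantine approximation, so that a reaction which is nearly at equilibrium contributes exactly zero.
\item Section~\ref{secG} derives the equation of the slow variables.
\end{enumerate}

\section{Stochastic Model}\label{secM}

\subsection{Multiscale Chemical Reaction Networks}
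There are finitely many reactions $r:y_r\to y'_r$, and $\zeta_r=y'_r-y_r$. Reaction $r$ \emph{changes} species $i$ if $\zeta_{r,i}\neq0$. Given $\kappa_r>0$, $\alpha_i\ge0$ and $\beta_r\in\R$, the process $(X(t))=(X^N(t))$ is the minimal Markov process on $\N^n$ with transitions
\[
x\to x+\zeta_r\quad\text{at rate}\quad \lambda_r(x)=\kappa_rN^{\beta_r-\alpha\cdot y_r}x^{(y_r)}.
\]
We write $\overline x_i=x_i/N^{\alpha_i}$ for the scaled state. The species of $A=\{i:\alpha_i>0\}$ are \emph{abundant}, and those of $D=\{i:\alpha_i=0\}$ are \emph{discrete}. The values of the $\alpha_i$ are the \emph{levels}.

The \emph{linkage classes} of a network are the connected components of its graph of complexes. Choose a complex $y_L$ in each linkage class $L$. The network has \emph{deficiency zero} if the vectors $y-y_L$, for all $L$ and $y\in L\setminus\{y_L\}$, are linearly independent. See~\cite{Feinberg}.

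\subsection{Notations}
The supremum norm is $|\cdot|$, and $\log_Nx=\log x/\log N$. For a set $J$ of species, $x_J=(x_i,i\in J)$, and $x_{[a]}=(x_i:\alpha_i=a)$. We regard $\R^J$ as a subspace of $\R^n$. If $x$ is indexed by $J$, the expressions $x^y$, $x^{(y)}$, $x+y$ and $x\ge y$ involve only the coordinates of $y$ in $J$. Products, exponentials and logarithms of vectors are taken coordinatewise.

The integer $\bar k\ge1$ bounds the number of molecules in a complex. We fix $\gamma\in(0,1)$ smaller than every positive difference between two of the numbers $0$, $\alpha_i$, $\beta_r$, and set
\[
h=N^{-\gamma/4}.
\]
Estimates are for $N$ large, and $C$ denotes constants independent of $N$. In an exponent $C\eps$, the constant does not depend on $\eps$ either. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-K})$ for every $K$.

\subsection{Timescales}
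The \emph{restriction} of a set of reactions to a set $J$ of species is obtained by erasing the other species from the complexes and discarding the reactions which become trivial. Each remaining reaction keeps its name $r$ and its exponent $\beta_r$, so there may be parallel edges.

\begin{definition}
Species $i$ is \emph{fast} if it is changed by a reaction with $\beta_r>\alpha_i$, and \emph{slow} otherwise. Let $F$ be the set of fast species. The \emph{threshold} of $i\in F$ is the smallest exponent $\beta_r>\alpha_i$ of a reaction changing some species of $F$.

For a threshold $b$, the \emph{fast network} $\cG_b$ is the restriction of $\{r:\beta_r\ge b\}$ to $F_b=\{i\in F:\alpha_i<b\}$. The span of its reaction vectors is $V_b\subset\R^{F_b}$.
\end{definition}

\begin{definition}
A restricted network $\cG$ is \emph{weakly reversible at all speeds} if each of its reactions $r$ lies on a directed cycle whose exponents are all at least $\beta_r$.

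A point $z\in(0,\infty)^n$ is \emph{balanced} for $\cG$ if the following holds for every set of complexes of $\cG$. Among the reactions which enter or leave the set, keep those with the largest exponent. Then the sum of $\kappa_rz^{y_r}$ over those which enter equals the sum over those which leave.
\end{definition}

The monomial $z^{y_r}$ includes the erased species, which act as parameters. When all exponents are equal, these notions are the usual weak reversibility and complex balance.

A \emph{path} from $x\in\N^D$ is a sequence of reactions $r_1,\ldots,r_l$ such that $x_{j-1}\ge y_{r_j}$ for all $j$, where $x_0=x$ and $x_j=x_{j-1}+\zeta_{r_j}\in\N^D$. The abundant species are thus regarded as unlimited. The path is \emph{closed} if $x_l=x$, and its \emph{displacement} is the sum of its reaction vectors.

\subsection*{Assumptions}
\begin{enumerate}
\item[(A1)] Each $\cG_b$ is weakly reversible at all speeds.
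\item[(A2)] For each $b$, any positive values of the coordinates outside $F_b$ can be completed into a balanced point for $\cG_b$. \emph{Under} (A1), \emph{this holds for all rate constants if each $\cG_b$ has deficiency zero}, by Lemma~\ref{Bal}.
\item[(A3)] The discrete species are fast, and are changed only by reactions with $\beta_r>0$. There is a non-empty set $\Gamma\subset\N^D$, finite or not, which no path leaves. For each $b$, any two points of $\Gamma$ are joined by a path of $\cG_b$, and the displacements of the closed paths of $\cG_b$ in $\Gamma$ span $V_b^0=\{\zeta\in V_b:\zeta_D=0\}$.
\end{enumerate}
Assumption (A3) is void if $D=\emptyset$; in that case $\Gamma$ is a single point. Its last part says that the scarcity of discrete molecules creates no additional conservation law. Under (A1), that part holds as soon as $\Gamma$ contains a point whose coordinates are all large enough.

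\subsection{Slow Variables}
For a level $a>0$, consider as in~\cite{KK} the linear combinations of size at most $N^a$ which are preserved by the reactions of larger flux,
\[
W_a=\{w\in\R^n: w_i=0\text{ if }\alpha_i>a,\quad w\cdot\zeta_r=0\text{ if }\beta_r>a\},
\]
and their leading parts $U_a=\{w_{[a]}:w\in W_a\}$. We fix a linear map $u\mapsto\hat u$ from $U_a$ to $W_a$ with $\hat u_{[a]}=u$. Let $\Pi$ be the orthogonal projection of $\R^n$ on $U=\bigoplus_{a>0}U_a$. The set $\cO=\Pi((0,\infty)^n)$ is an open convex cone of $U$. The \emph{slow variables} are $\Pi\Xb(t)$. They include the slow species, for which $(\Pi z)_i=z_i$.

For $z\in(0,\infty)^n$, let $\pi_z$ be the probability on $\Gamma$ proportional to $z_D^x/x!$, and define the averaged rates
\[
\overline\lambda_r(z)=\kappa_r\,z_A^{y_r}\sum_{x\in\Gamma}x^{(y_r)}\pi_z(x).
\]

\begin{proposition}\label{PhiProp}
Under (A1)--(A3), there is a smooth map $\Phi:\cO\to(0,\infty)^n$ such that $z=\Phi(\xi)$ is balanced for every $\cG_b$ and satisfies $\Pi z=\xi$. These two properties determine $z_A$ and $\pi_z$.
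\end{proposition}

\subsection{The Convergence Result}
The initial state is deterministic and satisfies
\begin{equation}\label{ini}
\lim_{N\to\infty}\Xb_A(0)=z^0\in(0,\infty)^A,\qquad X_D(0)=x^0\in\Gamma.
\end{equation}
It need not be close to an equilibrium. Let $(\xi(t),t<T_*)$ be the maximal solution in $\cO$, with $\xi(0)=\Pi z^0$, of the smooth ODE
\begin{equation}\label{ODE}
u\cdot\dot\xi(t)=\sum_{r:\beta_r=a}(\hat u\cdot\zeta_r)\,\overline\lambda_r(\Phi(\xi(t))),\qquad u\in U_a,\ a>0,
\end{equation}
and let $z(t)=\Phi(\xi(t))$.

\begin{theorem}\label{Main}
Assume (A1)--(A3) and~\eqref{ini}, and let $0<T<T_*$. The probability of an explosion on $[0,T]$ tends to $0$. For every bounded function $f$ on $\Gamma$, the quantities
\begin{gather*}
\sup_{0\le t\le T}|\Pi\Xb(t)-\xi(t)|,\qquad \sup_{h\le t\le T}|\Xb_A(t)-z_A(t)|,\\
\sup_{0\le t\le T}\left|\int_0^t\bigl(f(X_D(s))-\pi_{z(s)}(f)\bigr)ds\right|
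\end{gather*}
converge to $0$ in probability. In particular, the occupation measure of $(\Xb(t))$ on $[0,T]$ converges to $dt\,\delta_{z_A(t)}\otimes\pi_{z(t)}$.
\end{theorem}

It follows that~\eqref{ODE} does not depend on the choice of the maps $u\mapsto\hat u$. A change of time $t\mapsto N^st$ adds $s$ to all the $\beta_r$, so the theorem applies on every timescale on which its assumptions hold.

\begin{corollary}[Large external inputs]\label{Inputs}
Consider a weakly reversible CRN with deficiency zero and one linkage class, containing $\emptyset$, in which every species occurs. The rate constants $\kappa_{yy'}$ are fixed, except that those of the reactions from $\emptyset$ are multiplied by $N$. Assume that some $\alpha\in(0,\infty)^n$ satisfies $\alpha\cdot y=1$ for every complex $y\neq\emptyset$.

Then Theorem~\ref{Main} applies with $T_*=\infty$. The monomials $m_y=z(t)^y$, where $m_\emptyset=1$, solve the linear system
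\begin{equation}\label{lin}
\sum_{y'\neq y}\bigl(m_{y'}\kappa_{y'y}-m_y\kappa_{yy'}\bigr)=
\begin{cases}\dot m_y&\text{if $y$ has one molecule,}\\ 0&\text{if $y$ has at least two molecules,}\end{cases}
\end{equation}
and the components of $\Pi z(t)$ of level $a<1$ are constant.
\end{corollary}

The $k$-unary CRNs correspond to $\alpha_i=1/k_i$. Assumption (A2) cannot simply be removed from the theorem, since a weakly reversible network may have several equilibria in a compatibility class. Assumption (A3) leaves out the regimes in which discrete species evolve slowly and govern the abundant ones. The limit can then be random and discontinuous, see~\cite{AIMD}, and we do not treat these regimes.

\section{Equilibria of the Fast Networks}\label{secE}

\subsection{Some Linear Algebra}
Weak reversibility at all speeds and balance are preserved by two operations. The first is the restriction to fewer species, since a set of complexes and its inverse image are crossed by the same reactions. The second is the removal of all reactions whose exponent is below a given value. A \emph{circulation} is a family of positive weights on the reactions with equal inflow and outflow at each complex.

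\begin{lemma}\label{Bal}
Let $\cG$ be a network restricted to $J$, weakly reversible at all speeds, and let $V\subset\R^J$ be the span of its reaction vectors.
\begin{enumerate}
\item[(a)] Fix the coordinates of $z$ outside $J$. The set of $\log z_J$ such that $z$ is balanced is empty or a coset of $V^\perp$. It is not empty if $\cG$ has deficiency zero. If it is never empty, one of its points can be chosen as a smooth function of the fixed coordinates.
\item[(b)] If $z$ is balanced, there is a circulation $\phi_r=\kappa_rz^{y_r}N^{\beta_r}(1+O(N^{-\gamma}))$ on $\cG$, with an error which is locally uniform in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta^1>\beta^2>\cdots$ be the exponents of $\cG$. The \emph{$j$-classes} are the components of the set of complexes for the reactions of exponent at least $\beta^j$, and the $0$-classes are the singletons. All of them are strongly connected. If the largest exponent crossing the boundary of a set is $\beta^j$, this set is a union of $(j-1)$-classes. Hence $z$ is balanced if and only if, for each $j$, the reactions of exponent $\beta^j$ carry the same weight into and out of each $(j-1)$-class.

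These are linear equations for the numbers $m_y=z_J^y$. Suppose that the equations of index less than $j$ determine $(m_y)$ up to one factor on each $(j-1)$-class. Those of index $j$ say that these factors form an invariant measure of a Markov chain on the $(j-1)$-classes, which is irreducible inside each $j$-class. By induction, there are smooth positive functions $K_y$ of the fixed coordinates such that $z$ is balanced if and only if
\[
(y-y_L)\cdot\log z_J=\log(K_y/K_{y_L})
\]
for each linkage class $L$ and each $y\in L$. This gives (a), with the solution of least Euclidean norm as the smooth choice.

For (b), give the reactions of exponent $\beta^j$ the weights $\kappa_rz^{y_r}N^{\beta^j}$. Their divergence sums to zero on each $(j-1)$-class. It is therefore cancelled by a signed flow of size $O(N^{\beta^j})$ on spanning trees of these classes, whose edges have exponents at least $\beta^j+\gamma$. It remains to sum over $j$.
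\end{proof}

\begin{proof}[Proof of Proposition~\ref{PhiProp}]
We use Birch's theorem~\cite{HJ,Feinberg}: for a subspace $V$ and positive vectors $c,c'$, there is a unique $u\in V$ with $ce^u-c'\perp V$. By the implicit function theorem, $u$ is a smooth function of $c$ and of the projection of $c'$ on $V$.

The slow coordinates of $z$ are given by $\xi$. Let $a$ be the level of a fast species, and $b$ its threshold. Put
\[
W_a^F=\{w\in\R^{F_b}:w\perp V_b,\ w_i=0\text{ if }\alpha_i>a\}.
\]
For $a>0$, the space $W_a$ is the direct sum of $W_a^F$ and of the coordinate axes of the slow species of level at most $a$.

We treat the thresholds in decreasing order. When $b$ is reached, the coordinates outside $F_b$ are known. By (A2) and Lemma~\ref{Bal}, they extend smoothly to a point $z^b$ balanced for $\cG_b$. The species with threshold $b$ are the most abundant ones of $F_b$, and we go through their levels $a$ in decreasing order. The balanced points which agree with $z^b$ on the known coordinates are the $z^be^w$, $w\in W_a^F$. If $a>0$, Birch's theorem shows that exactly one value of $w_{[a]}$ gives $(\Pi z)_{[a]}=\xi_{[a]}$. We choose $w$ linearly in this value and replace $z^b$ by $z^be^w$. If $a=0$, then $w\cdot x$ is constant on $\Gamma$, so $w$ has no effect on $\pi_z$, and we take $w=0$.

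This proves uniqueness and defines a smooth $z=\Phi(\xi)$, balanced for the smallest threshold. Let $b'<b$ be consecutive thresholds, and suppose that $z$ is balanced for $\cG_{b'}$. The points $z$ and $z^b$ agree outside $F_{b'}$, and both are balanced for the restriction of $\{r:\beta_r\ge b\}$ to $F_{b'}$. By Lemma~\ref{Bal}, $z=z^be^w$ with $w\in\R^{F_{b'}}$ orthogonal to $V_b$. Hence $z$ is balanced for $\cG_b$, and we conclude by induction.
\end{proof}

\subsection{Paths of the Discrete Species}
Dickson's lemma states that a subset of $\N^d$ has finitely many minimal points. Note also that a path from $x$ is a path from any $x'\ge x$.

\begin{lemma}\label{Paths}
There is an integer $l_0$ such that, for each threshold $b$:
\begin{enumerate}
\item[(a)] From any $x\in\Gamma$, the displacements of the closed paths of $\cG_b$ of length at most $l_0$ span $V_b^0$.
\item[(b)] If $z$ stays in a compact subset of $(0,\infty)^n$ and $x\in\Gamma$ has a large enough norm, a path of $\cG_b$ of length at most $l_0$ leads from $x$ to a point $x'$ with $\pi_z(x')\ge4\pi_z(x)$.
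\end{enumerate}
\end{lemma}

\begin{proof}
By irreducibility, the span of the displacements of closed paths does not depend on their base point. Choosing finitely many closed paths at each minimal point of $\Gamma$ gives (a).

For $i\in D$, let $B_i$ be the set of $x\in\Gamma$ such that $x-k\in\Gamma$ for some $k\in\N^D$ with $k_i\ge1$. Since $\Gamma$ has finitely many minimal points, $B_i$ contains every $x\in\Gamma$ with $x_i$ large. For each minimal point $x_*$ of $B_i$, fix such a $k$ and a path from $x_*$ to $x_*-k$. From $x\ge x_*$, this path leads to $x-k$, and $\pi_z(x-k)/\pi_z(x)=x^{(k)}/z_D^k\ge x_i/z_D^k$. This gives (b).
\end{proof}

\section{Uniform Estimates}\label{secU}

From now on the assumptions of Theorem~\ref{Main} hold. We fix a compact convex neighborhood $\cK\subset\cO$ of $\xi([0,T])$, and the exponents
\[
\eta_1=\frac\gamma6,\qquad \eta_{j+1}=\frac{\eta_j}{12(n+1)^n},\qquad \eta=\eta_{n+1}.
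\]
We then take $\eps>0$ so small that $C\eps<\eta$ for each of the finitely many constants $C$ which multiply $\eps$ below.

Given $\eps_i\in(0,\eps]$, $i\in F$, let $\cE_N$ be the finite set of states $x$ such that $x_D\in\Gamma$, $\Pi\overline x\in\cK$ and
\begin{equation}\label{window}
|\log_N(x_i+1)-\alpha_i|\le\eps_i
\end{equation}
for all $i\in F$. Let $\tau$ be the minimum of $T$ and of the exit time of $\cE_N$. On $\cE_N$, the scaled slow species are bounded above and away from zero, and
\begin{equation}\label{rates}
\lambda_r(x)\le N^{\beta_r+C\eps}.
\end{equation}

\begin{theorem}\label{Unif}
The $\eps_i$ can be chosen so that, w.o.p., Relation~\eqref{window} holds for $X_i(\tau)$ if $i\in D$, and for $X_i(\tau\wedge h)$ if $i\in F\cap A$.
\end{theorem}

The proof is given in Section~\ref{secUP}, after three lemmas.

\subsection{A Barrier Estimate}
Let $\cE$ be a finite set of states on which the rates are at most $N^C$. Let $\tau'\le C$ be a stopping time before which $X$ stays in $\cE$. Consider a family of at most $N^C$ affine functions $\ell$, with maximum $G$, and two numbers $\theta\in(0,1]$ and $\Delta$. We assume that $\theta|\nabla\ell|\le C$, and that $\theta\Delta\ge N^c$ for a constant $c>0$. The function $\ell$ is \emph{active} at $x$ if $\ell(x)\ge G(x)-\Delta$. For a function $g$ of the state, we write
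\begin{equation}\label{dr}
d_r(x)=\nabla\ell\cdot\zeta_r+g(x+\zeta_r)-g(x).
\end{equation}

\begin{lemma}\label{Barrier}
Let $(m(t))$ be deterministic and Lipschitz, with $m(0)\ge G(X(0))$ and $\dot m\ge s$, where $|s|\le N^C$. Suppose that each $\ell$ has one of the following properties.
\begin{enumerate}
\item[(a)] $\ell(X(t))\le m(t)$ for all $t<\tau'$.
\item[(b)] For every probability $\mu$ on the states of $\cE$ where $\ell$ is active, there is a function $g$ with $\theta|g|\le C$ and
\begin{equation}\label{drift}
\sum_x\mu(x)e^{\theta g(x)}\Bigl(\sum_r\lambda_r(x)\bigl(e^{\theta d_r(x)}-1\bigr)-\theta s\Bigr)\le0.
\end{equation}
\end{enumerate}
Then, w.o.p., $G(X(t))\le m(t)+\Delta$ for all $t\le\tau'$.
\end{lemma}

\begin{proof}
Let $\tau''$ be the minimum of $\tau'$ and of the first time at which $G(X(t))\ge m(t)+\Delta$. Fix $\ell$ and put $Y(t)=\ell(X(t))-m(t)$. If $t<\tau''$ and $Y(t)>0$, then $\ell$ is active at $X(t)$. The finite measure
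\[
\nu(x)=\E\int_0^{\tau''}\mathbf 1_{\{X(t)=x,\,Y(t)>0\}}e^{\theta Y(t)}dt
\]
is thus carried by states where $\ell$ is active. If $\nu=0$, as in case (a), take $g=0$. Otherwise take the function $g$ given by (b) for the normalization of $\nu$.

Apply Dynkin's formula to $\exp(\theta Y(t)+\theta g(X(t)))$ up to $\tau''$. The times at which $Y(t)>0$ give a non-positive contribution, by~\eqref{drift}. At the other times the drift is at most $N^C$. Hence $\E e^{\theta Y(\tau'')}\le N^C$, and $Y(\tau'')\ge\Delta$ has probability at most $N^Ce^{-N^c}$. A union bound over $\ell$ completes the proof.
\end{proof}

\subsection{Affine Approximation}
The next lemma is the approximation lemma of~\cite[Section~2]{OAI}, with a margin $N^c$. We give a proof by ordering the coordinates.

\begin{lemma}\label{Affine}
Let $B>0$, and let $\delta:[0,B]^d\to(0,\infty)$ be any function. There are a finite set $\cP\subset[0,B]^d$ and $c>0$, both independent of $N$, and numbers $\psi_N(p)$ with the following property. For $N$ large, $x\in[1,N^B]^d$ and $p\in\cP$, the relation
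\[
p\cdot x-\psi_N(p)\ge\max_{p'\in\cP}\bigl(p'\cdot x-\psi_N(p')\bigr)-N^c
\]
implies $|\log_Nx-p|<\delta(p)$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is invariant under permutations of the coordinates, and that $2\delta(p)$ is less than every non-zero $|p_i-p_j|$.

For $b>0$ and any positive function $\rho$ on $[0,b]$, there is a subdivision
\[
0=s_0=t_0<s_1<t_1<\cdots<s_l<t_l=s_{l+1}=b
\]
such that $[s_j,s_{j+1}]\subset(t_j-\rho(t_j),t_j+\rho(t_j))$ for all $j$. Indeed, shrink $\rho$ so that $0$ and $b$ are covered only by their own intervals, and extract a minimal finite subcover. We call the $t_j$ \emph{tags}. For $b=0$ there is the single tag $0$, with interval $\{0\}$.

We define $\delta_k$ on sequences $B=p_0\ge p_1\ge\cdots\ge p_k\ge0$ by downward induction, from $\delta_d=\delta$. To $(p_1,\ldots,p_{k-1})$ attach a subdivision of $[0,p_{k-1}]$ for $\rho=\delta_k(p_1,\ldots,p_{k-1},\cdot)$. Let $\delta_{k-1}(p_1,\ldots,p_{k-1})$ be the minimum of the $\rho(t_j)$ and, if $p_{k-1}>0$, of $p_{k-1}-s_l$.

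Consider the finitely many sequences $p$ in which each $p_k$ is a tag of the subdivision attached to $(p_1,\ldots,p_{k-1})$, and let $[s_k^-,s_k^+]$ be the interval of this tag. By construction, this interval is contained in $(p_k-\delta(p),p_k+\delta(p))$, and $s_k^-$ is non-increasing in $k$. Let $\cP$ consist of these sequences and their permutations, with $\psi_N(p)=\sum_kN^{s_k^-}$. Take $c$ smaller than all positive $s_k^\pm$, and so small that the inclusions persist when the intervals are enlarged by $c$ on each side.

Let $p$ and $x$ be as in the statement. Order the coordinates so that $p$ is non-increasing, breaking ties by decreasing values of $x$. Put $M_k=\max_{j\ge k}x_j$. If $p_k>0$, comparison with $(p_1,\ldots,p_{k-1},0,\ldots,0)\in\cP$ gives
\[
dBM_k\ge N^{s_k^-}-d-N^c.
\]
Hence $M_k\ge N^{s_k^--c}$, which is also true if $p_k=0$. If $p_k<p_{k-1}$, let $t$ be the tag following $p_k$. Comparison with $(p_1,\ldots,p_{k-1},t,\ldots,t)\in\cP$ gives
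\[
(t-p_k)M_k\le dN^{s_k^+}+N^c,
\]
so that $M_k\le N^{s_k^++c}$. If $p_k=p_{k-1}$, we use instead $M_k\le M_{k-1}$, with $M_0=N^B$. Therefore $|\log_NM_k-p_k|<\delta(p)$ for all $k$. In particular, $p_j<p_k$ implies $x_j\le M_j<M_k$. By the choice of the order, $M_k=x_k$.
\end{proof}

\subsection{A Correction at the Boundary}
An affine function need not decrease on average when some reactions are blocked. A bounded correction restores this property. It may depend on the measure $\mu$, which is all that Lemma~\ref{Barrier} requires.

\begin{lemma}\label{Coarse}
Let $\cG$ be a network restricted to $J$, weakly reversible at all speeds. Let $u\in\R^J$ and $s_r=\beta_r+u\cdot y_r$. There are $\delta_u,K,N_0>0$ such that, for $N\ge N_0$ and any probability $\mu$ on $\N^J$, some function $g:\N^J\to[-K,0]$ satisfies
\begin{equation}\label{coarse}
\sum_{r\in\cG}\sum_{x\ge y_r}\mu(x)N^{s_r}\bigl(N^{\delta_u}d_r(x)^+-N^{-\delta_u}d_r(x)^-\bigr)\le1,
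\end{equation}
where $d_r$ is given by~\eqref{dr} with $\nabla\ell=u$.
\end{lemma}

\begin{proof}
Let $K=1+\max_r|s_r|+\max_{r,r'}|u\cdot(y_r-y_{r'})|$. If the lemma fails, there is a sequence of triples $(N,\delta_u,\mu)$, with $N\to\infty$ and $\delta_u\to0$, for which no $g$ exists. Along a subsequence, the limit
\[
\omega(x)=\lim\log_N\mu(x+\N^J)\in[-\infty,0]
\]
exists for all $x$. It is non-increasing in $x$. We show that $g=\max(\omega,-K)$ eventually satisfies~\eqref{coarse}, which is a contradiction.

The $d_r$ are bounded. By Dickson's lemma, the positive part of~\eqref{coarse} is at most a finite sum of terms $N^{\omega(x)+s_r+o(1)}$, where $x$ is a minimal point of $\{x\ge y_r:d_r(x)>0\}$. The terms with $\omega(x)+s_r<0$ tend to $0$. It suffices to show that each of the other terms is negligible compared with the negative part.

Fix such a pair $(x,r)$, so that $g(x)=\omega(x)\ge-s_r$, and let $f(x')=u\cdot x'+g(x')$. Take a cycle through $r$ with exponents at least $\beta_r$, and translate it by $x-y_r$. Along this cycle, $f$ increases at the first step, so it decreases at a later step. Let $r'$ be the first reaction at which it decreases, and $x_*=x-y_r+y_{r'}$ the state from which $r'$ starts. Then $d_{r'}(x_*)<0$ and $f(x_*)>f(x)$, that is,
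\[
g(x_*)>g(x)+u\cdot(y_r-y_{r'})>-K.
\]
Hence $g(x_*)=\omega(x_*)$, and $\omega(x_*)+s_{r'}>\omega(x)+s_r$.

By Dickson's lemma again, $\{x'\ge x_*:\omega(x')<\omega(x_*)\}$ is a finite union of translates of $\N^J$ with exponents less than $\omega(x_*)$. The set $\{x'\ge x_*:\omega(x')=\omega(x_*)\}$ has therefore mass $N^{\omega(x_*)+o(1)}$. On this set, $d_{r'}(x')\le d_{r'}(x_*)$, because $g$ is non-increasing. The negative part of~\eqref{coarse} is thus at least $N^{\omega(x_*)+s_{r'}+o(1)}$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{Unif}}\label{secUP}
Let $a$ be the level of a fast species, and $b$ its threshold. Here and in the next section, we write
\begin{equation}\label{JG}
J=\{i\in F:\alpha_i\le a\},\qquad \cG=\text{the restriction of $\cG_b$ to $J$}.
\end{equation}
The reactions of $\cG$ are those with $\beta_r>a$ which change a species of $J$. All species outside $J$ are abundant. By~\eqref{rates} and (A3), the other reactions which change a species of $J$ have total rate at most $\rho$ on $\cE_N$, where $\rho=N^{a+C\eps}$ if $a>0$ and $\rho=0$ if $a=0$.

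The $\eps_i$ depend only on the level, and are chosen starting from the lowest level. Suppose that the value $\eps'$ for level $a$ has been chosen. It suffices to find $\delta_0>0$ such that the assertion for this level holds whenever $\eps_i\le\delta_0/2$ at all higher levels.

For $p\in[0,a+1]^J$, let $u=p-\alpha_J$. Choose $\delta(p)>0$ less than $\eps'/4$, than $\delta_u/(2\bar k)$, and than half of every non-zero $|u_i|$. Lemma~\ref{Affine} provides $\cP$, $c$ and $\psi_N$. Let $\delta_0$ be the minimum of $c$ and of the $\delta(p)$, $p\in\cP$. We apply Lemma~\ref{Barrier} with
\[
\ell_p(x)=(p-\alpha_J)\cdot(x_J+\mathbf 1)-\psi_N(p),\qquad\theta=1,\qquad\Delta=N^{\delta_0}.
\]
If $\ell_p$ is active at $x\in\cE_N$, then $|\log_N(x_J+\mathbf 1)-p|<\delta(p)$. The rate of $r\in\cG$ is then zero unless $x_J\ge y_r$. In that case it lies between $N^{s_r-\delta_u/2}/C$ and $CN^{s_r+\delta_u/2}$.

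Given $\mu$, take the function $g$ of Lemma~\ref{Coarse} for the marginal of $\mu$ on $\N^J$. Since $g$ and $d_r$ are bounded, $e^g(e^{d_r}-1)\le Cd_r^+-d_r^-/C$. The reactions of $\cG$ thus contribute at most $1$ to~\eqref{drift}, and the other reactions at most $C\rho$. Relation~\eqref{drift} holds with $s=C(1+\rho)$, for $C$ large. With $m(t)=G(X(0))+st$, we get that, w.o.p.,
\begin{equation}\label{Gbound}
G(X(t))-G(X(0))\le C(\rho t+N^{\delta_0}),\qquad t\le\tau.
\end{equation}

Now regard $G$ as a function on the real box $x_J+\mathbf 1\in[1,N^{a+1}]^J$, and put $\chi_i=\log_N(x_i+1)-\alpha_i$. By the choice of $\delta(p)$, the $i$th slope of a maximizing $\ell_p$ is zero or has the sign of $\chi_i$. It is zero when $|\chi_i|\le\delta_0$, and its absolute value is at least $\eps'/4$ when $|\chi_i|\ge\eps'/2$. By~\eqref{ini}, $G$ is therefore minimal at $X(0)$, and
\[
G(x)-G(X(0))\ge\frac{\eps'}4\operatorname{dist}\bigl(x_i+1,[N^{a-\eps'/2},N^{a+\eps'/2}]\bigr)
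\]
for every $i\in J$ of level $a$. If $a>0$ and $t\le h$, the right-hand side of~\eqref{Gbound} is $o(N^{a-\eps})$. If $a=0$, it is $O(N^{\eps'/4})$ for all $t\le T$. In both cases~\eqref{window} follows. \qed

\section{The Fast Processes}\label{secF}

We keep the notations $a$, $b$, $J$ and $\cG$ of~\eqref{JG}. We fix $z\in\Phi(\cK)$, and all estimates are uniform in $z$. Since $z$ is balanced for $\cG$, Lemma~\ref{Bal} gives a circulation $(\phi_r)$ on $\cG$, with $\phi_r\ge N^{a+\gamma}/C$. Let
\[
v_i=N^{\alpha_i}z_i,\qquad \cX=\{x\in\Gamma:|x|\le N^\eps\},\qquad M=(3N^\eps)^n,
\]
and let $\pi(x)=z_D^x/x!$ for $x\in\N^D$.

\subsection{A Rounded Log-Density}
Let $q\le N$ be a positive integer, and let $p\in q^{-1}\Z^{J\cap A}$ with $|p|\le2\eps\log N$. For $r\in\cG$ and $x\in\Gamma$, put
\[
\lambda^p_r(x)=\phi_r\,e^{p\cdot y_r}\,x^{(y_r)}/z_D^{y_r}.
\]
This approximates the rate of $r$ when $X_D=x$, $X_i\approx v_ie^{p_i}$ on $J\cap A$, and $X_i\approx v_i$ outside $J$.

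\begin{lemma}\label{Fine}
For any probability $\mu$ on $\cX$, there is $g:\Gamma\to q^{-1}\Z$ with $|g|\le N^{2\eps}$ and the following properties, where $d_r$ is given by~\eqref{dr} with $\nabla\ell=p$.
\begin{enumerate}
\item[(a)] If $\cD=\sum_{r\in\cG}\sum_x\mu(x)\lambda^p_r(x)|d_r(x)|$, then
\[
\sum_{r\in\cG}\sum_x\mu(x)\lambda^p_r(x)d_r(x)\le1-\frac{\cD}{3qM}.
\]
\item[(b)] If $\mu(x)\ge1/N$, $x\ge y_r$ and $d_r(x)=0$, then
\[
\left|p\cdot\zeta_r+\log\frac{\mu(x+\zeta_r)}{\pi(x+\zeta_r)}-\log\frac{\mu(x)}{\pi(x)}\right|\le\frac2q.
\]
In particular $\mu(x+\zeta_r)\ge N^{-C\eps}\mu(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\cX'=\{x\in\Gamma:|x|\le2N^\eps\}$ has at most $M$ points. On $\cX'$, let $\tilde\mu=\mu+N^{-K}$, with $K$ a large constant, and $f=\log(\tilde\mu/\pi)$. Then $|f|\le CN^\eps\log N$. There is $c\in[0,1)$ such that all the numbers $qf(x)-c$ are at distance at least $1/(2M)$ from $\Z$. Put $g=\lfloor qf-c\rfloor/q$ on $\cX'$, and $g=0$ elsewhere. For $s\in q^{-1}\Z$ and $x,x'\in\cX'$,
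\begin{align}
s+g(x')-g(x)>0&\ \Longrightarrow\ s+f(x')-f(x)\ge1/(qM),\label{gap}\\
s+g(x')-g(x)=0&\ \Longrightarrow\ |s+f(x')-f(x)|<1/q.\notag
\end{align}
The second implication gives (b) for $\tilde\mu$, with the bound $1/q$. Both masses are then at least $N^{-1-C\eps}$, so $\tilde\mu$ can be replaced by $\mu$ if $K$ is large.

For (a), write $(\phi_r)$ as a sum of constant flows along directed cycles. Take one of these cycles, with flow $\phi$, and $x_0\in\N^D$ such that $x_0+y\in\cX$ for some complex $y$ of the cycle. All the states $x_0+y$ along the cycle are then in $\cX'$. The reaction of the cycle with source $y$ has the flux
\[
\tilde\mu(x_0+y)\,\phi\,e^{p\cdot y}\frac{(x_0+y)^{(y)}}{z_D^y}=\phi\,\pi(x_0)\exp\bigl(p\cdot y+f(x_0+y)\bigr).
\]
Call $p\cdot y+g(x_0+y)$ the \emph{height} of $y$. Its increments along the cycle are the $d_r$. Any value outside $q^{-1}\Z$ is crossed by the height as many times upwards as downwards. The source of a downward crossing is higher than the source of an upward crossing. By~\eqref{gap}, its flux is larger by a factor at least $e^{1/(qM)}$.

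Integrate over the value crossed, and sum over the cycles and over $x_0$. The total of the $d_r^-$, weighted by the fluxes, is at least $e^{1/(qM)}$ times that of the $d_r^+$. Since $(e^s-1)/(e^s+1)\ge s/3$ on $[0,1]$, the total of $d_r+|d_r|/(3qM)$ is non-positive. Replacing $\tilde\mu$ by $\mu$ changes this total by at most $N^{C-K}\le1$, and gives (a).
\end{proof}

\subsection{A Convex Function for the Abundant Species}
Assume that $a>0$, and let $1\le j\le n$. Let $\cE$ be the set of $x\in\cE_N$ such that
\begin{equation}\label{frozen}
|\overline x_i-z_i|\le N^{-\eta_j}\ \text{ for }i\notin J,\qquad |w\cdot(x-v)|\le|w|N^{a-\eta_j}\ \text{ for }w\in W_a.
\end{equation}
Let $\tau'$ be the minimum of $1$ and of the exit time of $\cE$. Beyond these constraints, nothing is assumed on the position of the fast species of lower level.

\begin{proposition}\label{Relax}
Uniformly in $X(0)\in\cE$, w.o.p., $|\Xb_i(t)-z_i|\le N^{-\eta_{j+1}}$ for all $i\in J$ of level $a$ and all $t$ with $N^{-\gamma/3}\le t<\tau'$.
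\end{proposition}

\begin{proof}
Put $\sigma=3\eta_{j+1}=\eta_j/(4(n+1)^n)$, $\theta=N^{-\eta_j}$ and $\Delta=N^{2\eta_j}$.

\emph{Step 1: the affine functions.}
Let $a=a_1>\cdots>a_l$ be the levels of $J\cap A$. Put $L=\lceil N^\sigma\rceil$ and $L_k=L^{(n+1)^{l-k}}$. A \emph{label} consists of integers $q_0=1,q_1,\ldots,q_l$ with $q_k/q_{k-1}\in\{1,\ldots,L_k^n\}$, and of a vector $p\in\R^{J\cap A}$ with $|p|\le2\eps\log N$ whose coordinates of level $a_k$ are in $q_k^{-1}\Z$. There are at most $N^C$ labels. With $q=q_l$, the relation $L_{k-1}=L_k^{n+1}$ gives
\begin{equation}\label{qL}
qL\le q_kL_k\le L^{(n+1)^l}\le CN^{\eta_j/4}.
\end{equation}
To a label we associate the function
\[
\ell(x)=p\cdot x-\sum_{i\in J\cap A}v_i(e^{p_i}-1)+\sum_{k=1}^lB_k,\qquad B_k=\frac{N^{a_k}L}{(q_kL_k)^2}.
\]
By~\eqref{qL}, $N^{a_k-\eta_j/2}\le B_k\le N^{a_k-\sigma}$. We have $\ell=H+\sum_k(B_k-R_k)$, where
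\begin{align*}
H(x)&=\sum_{i\in J\cap A}\Bigl(x_i\log\frac{x_i}{v_i}-x_i+v_i\Bigr),\\
R_k(x)&=\sum_{i\in J:\,\alpha_i=a_k}x_i(e^{s_i}-1-s_i),\qquad s_i=p_i-\log\frac{x_i}{v_i}.
\end{align*}

Let $x\in\cE$, and suppose that $q_{k-1}$ is given. Dirichlet's theorem states that a vector of dimension at most $n$ has a multiple, by an integer between $1$ and $L_k^n$, within $1/L_k$ of the integer lattice. Apply it to the coordinates of level $a_k$ of $q_{k-1}\log(x/v)$. We obtain $q_k$ and $p_{[a_k]}$ with $|s_i|\le1/(q_kL_k)$ at this level, so that
\[
R_k(x)\le nN^{a_k+\eps}/(q_kL_k)^2\le B_k/2.
\]
Making this choice at all levels, we see that the maximum $G$ of the functions $\ell$ satisfies
\begin{equation}\label{GH}
H\le G\le H+nN^{a-\sigma}\quad\text{on }\cE.
\end{equation}

Suppose that a label has $R_k(x)>B_k$ for some $k$. Keep its first $k-1$ levels, and make Dirichlet's choice at the others. This increases $\ell(x)$ by at least $N^{a_k-\eta_j/2}/2-nN^{a_k-\gamma}$, which exceeds $\Delta$ since $a_k>\gamma\ge6\eta_j$. An active label thus has $R_k(x)\le B_k$ for all $k$. As $\overline x_i\ge N^{-\eps}/2$, Relation~\eqref{qL} gives, for an active label,
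\begin{equation}\label{close}
|p_i-\log(x_i/v_i)|\le \frac{CN^{\eps/2}}{q\sqrt L}\le\frac{N^{-\sigma/3}}q,\qquad i\in J\cap A.
\end{equation}

We will apply Lemma~\ref{Barrier} with $s=-N^{a+\gamma/2}$ and
\[
m(t)=\max\bigl(N^{a+2\eps}+st,\ (n+1)N^{a-\sigma}\bigr).
\]
By~\eqref{GH}, $m(0)\ge G(X(0))$.

\emph{Step 2: labels with $p\perp V_b^0$.}
On $V_b$, the form $\zeta\mapsto p\cdot\zeta$ then depends only on $\zeta_D$. Hence there is $w\in W_a$ with $w_A=p$ and $|w|\le C|p|$. By~\eqref{frozen}, on $\cE$,
\[
p\cdot(x-v)\le C|p|(N^{a-\eta_j}+N^\eps)\le N^{a-\sigma}.
\]
Since $e^{p_i}-1\ge p_i$, we get $\ell\le(n+1)N^{a-\sigma}$ on $\cE$. This is property (a) of Lemma~\ref{Barrier}.

\emph{Step 3: the other labels.}
Let $\mu$ be a probability on the states of $\cE$ where $\ell$ is active. Denote by $\mu_D$ its marginal on $\cX$, and take the function $g$ of Lemma~\ref{Fine} for $\mu_D$. By Lemma~\ref{Bal} and Relations~\eqref{frozen}, \eqref{qL} and~\eqref{close}, at these states
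\[
\lambda_r(x)=\lambda_r^p(x_D)\bigl(1+O(N^{-\sigma/3}/q)\bigr),\qquad r\in\cG.
\]
Moreover $\theta(|g|+|d_r|)\le N^{-\sigma/3}/q$, and $MN^{-\sigma/3}\to0$. Hence, for $r\in\cG$,
\[
e^{\theta g}\lambda_r\,(e^{\theta d_r}-1)\le\theta\lambda_r^p\Bigl(d_r+\frac{|d_r|}{6qM}\Bigr).
\]
Any other reaction has $d_r=0$ or $\beta_r\le a$. The left-hand side of~\eqref{drift} is therefore at most
\begin{equation}\label{tot}
\theta\Bigl(1-\frac{\cD}{6qM}+N^{a+C\eps}+2N^{a+\gamma/2}\Bigr).
\end{equation}

It remains to bound $\cD$ from below. Some point of $\cX$ has mass at least $1/M$. By Lemma~\ref{Paths}, there is a closed path from this point, of length at most $l_0$, whose displacement is not orthogonal to $p$. We drop its reactions which are trivial on $J$. The sum of the $d_r$ along the path is not zero. Consider the first step with $d_r\neq0$, so that $|d_r|\ge1/q$. By Lemma~\ref{Fine}(b), this step starts from a point of mass at least $N^{-C\eps}$. Hence $\cD\ge N^{a+\gamma-C\eps}/q$. Since $q^2\le N^{\gamma/12}$, the quantity~\eqref{tot} is negative. This is property (b) of Lemma~\ref{Barrier}.

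\emph{Step 4: conclusion.}
For $t\ge N^{-\gamma/3}$ we have $m(t)=(n+1)N^{a-\sigma}$. Lemma~\ref{Barrier} and Relation~\eqref{GH} give, w.o.p., $H(X(t))\le(n+2)N^{a-\sigma}$ for $N^{-\gamma/3}\le t<\tau'$. Since $H(x)\ge v_i(\sqrt{x_i/v_i}-1)^2$, we obtain $|\Xb_i(t)-z_i|\le CN^{-\sigma/2}\le N^{-\eta_{j+1}}$ when $\alpha_i=a$.
\end{proof}

\subsection{Identification of the Limit for the Discrete Species}
We now take $a=0$, so that $J=D$. By (A3), $\cG$ contains every reaction which changes a discrete species.

\begin{proposition}\label{Discrete}
Let $f$ be a function on $\Gamma$ with $|f(x)|\le C(1+|x|)^{\bar k}$. Let $\tau'\le h$ be a stopping time before which $X_D\in\cX$ and $|\Xb_A-z_A|\le N^{-\eta}$. Then, uniformly in $z$, $X(0)$ and $\tau'$,
\[
\E\int_0^{\tau'}\bigl(f(X_D(t))-\pi_z(f)\bigr)dt=o(h).
\]
\end{proposition}

\begin{proof}
The integrand is bounded by $N^{C\eps}$, so we may assume that $\E\tau'\ge h^{3/2}$. Let $\mu$ be the mean occupation measure of $X_D$ up to $\tau'$, divided by $\E\tau'$. We have to show that $\mu(f)-\pi_z(f)\to0$ along any sequence of data.

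Apply Lemma~\ref{Fine} with $p=0$ and $q=\lceil\log N\rceil$. Before $\tau'$, the rates are $\lambda_r^0(X_D)(1+O(N^{-\eta}))$, and $qMN^{-\eta}\to0$. Dynkin's formula for $g(X_D)$ gives
\[
-2N^{2\eps}\le\Bigl(1-\frac{\cD}{6qM}\Bigr)\E\tau',\qquad\text{hence}\qquad\cD\le N^{3\gamma/8+C\eps}.
\]
A point $x\ge y_r$ with $\mu(x)\ge N^{-\gamma/2}$ and $d_r(x)\neq0$ would contribute at least $N^{\gamma/2}/(Cq)$ to $\cD$, which is impossible. By Lemma~\ref{Fine}(b),
\begin{equation}\label{ratio}
\frac{\mu(x+\zeta_r)}{\pi(x+\zeta_r)}=\bigl(1+O(1/q)\bigr)\frac{\mu(x)}{\pi(x)}\qquad\text{if }x\ge y_r\text{ and }\mu(x)\ge N^{-\gamma/2}.
\end{equation}

Suppose that $\mu(x)\ge N^{-\gamma/4}$ and that $|x|$ is large. Relation~\eqref{ratio} applies at each step of the path of Lemma~\ref{Paths}(b), since a step divides the mass by at most $N^{C\eps}$. We obtain a point $x'$, at a bounded distance from $x$, with $\mu(x')\ge2\mu(x)$. This can be repeated as long as the norm remains large. Therefore
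\[
\mu(x)\le N^{-\gamma/4}+C2^{-|x|/C},\qquad x\in\cX.
\]
Since $N^{-\gamma/4}\sum_{x\in\cX}(1+|x|)^{\bar k}\to0$, the measures $\mu$ are tight and $f$ is uniformly integrable. Take a subsequence along which $z$ and $\mu$ converge. By~\eqref{ratio}, the limit of $\mu/\pi$ is unchanged by every reaction starting from a point of positive limiting mass. By irreducibility it is constant on $\Gamma$, so $\mu$ and $\pi_z$ have the same limit.
\end{proof}

\section{The General Case}\label{secG}

\begin{proof}[Proof of Theorem~\ref{Main}]
Take the $\eps_i$ of Theorem~\ref{Unif}, and put $Z(t)=\Phi(\Pi\Xb(t))$ for $t<\tau$.

\emph{Step 1: the slow variables on a short interval.}
Let $a>0$ be a level and $w\in W_a$. For $t\le\tau$,
\begin{equation}\label{lead}
\bigl|N^{-a}w\cdot X(t)-w_{[a]}\cdot\Pi\Xb(t)\bigr|\le C|w|N^{\eps-\gamma}.
\end{equation}
Only the reactions with $\beta_r\le a$ change $w\cdot X$. By~\eqref{rates}, their number in an interval of length $2h$, up to $\tau$, is dominated by a Poisson variable with mean $N^{a-\gamma/4+C\eps}$. Hence, w.o.p., for all $s\in h\N$ and $s\le t\le\tau\wedge(s+2h)$,
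\begin{equation}\label{slow}
|w\cdot(X(t)-X(s))|\le|w|N^{a-\gamma/5},\qquad w\in W_a.
\end{equation}

\emph{Step 2: the abundant species.}
Fix $s\in h\N$, and condition on the past at time $s$, on the event $s<\tau$. Take $z=Z(s)$ in Section~\ref{secF}. We have $\Pi z=\Pi\Xb(s)$. By~\eqref{lead} and~\eqref{slow}, the second condition of~\eqref{frozen} holds at every level on $[s,\tau\wedge(s+2h))$. So does the first condition for the slow species.

Go through the levels of $F\cap A$ in decreasing order. At the $j$th one, apply Proposition~\ref{Relax} with the exponent $\eta_j$, from time $s+(j-1)N^{-\gamma/3}$. The first condition of~\eqref{frozen} for the fast species outside $J$ is provided by the previous applications. Since $nN^{-\gamma/3}\le h$, a union bound over $s$ gives that, w.o.p., for all $s\in h\N$,
\begin{equation}\label{track}
|\Xb_A(t)-Z_A(s)|\le N^{-\eta},\qquad s+h\le t<\tau\wedge(s+2h).
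\end{equation}
As $\Phi$ is Lipschitz on $\cK$, we also have $|Z(t)-Z(s)|\le N^{-\eta}$ for these $t$.

A jump changes $\Xb_A$ by $O(N^{-\gamma})$. If $\tau>h$, Relation~\eqref{track} therefore shows that the abundant fast species satisfy~\eqref{window} at time $\tau$. Theorem~\ref{Unif} gives the same conclusion if $\tau\le h$, and covers the discrete species in both cases. Hence, w.o.p.,
\begin{equation}\label{exit}
\tau=T\quad\text{or}\quad\Pi\Xb(\tau)\notin\cK.
\end{equation}

\emph{Step 3: averaging.}
Let $f$ be as in Proposition~\ref{Discrete}, and let $y$ be a complex or $0$. We claim that, in probability,
\begin{equation}\label{avg}
\sup_{t\le\tau}\left|\int_0^t\Bigl(\Xb_A(s)^yf(X_D(s))-Z_A(s)^y\pi_{Z(s)}(f)\Bigr)ds\right|\longrightarrow0.
\end{equation}
For $j\ge1$ with $jh<\tau$, let $z^j=Z((j-1)h)$. Let $\tau_j$ be the minimum of $\tau$, of $(j+1)h$, and of the first time $t\ge jh$ at which $|\Xb_A(t)-z_A^j|>N^{-\eta}$. Put
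\[
Y_j=(z_A^j)^y\int_{jh}^{\tau_j}\bigl(f(X_D(s))-\pi_{z^j}(f)\bigr)ds,
\]
and $Y_j=0$ if $jh\ge\tau$. Then $|Y_j|\le hN^{C\eps}$. By Proposition~\ref{Discrete}, the conditional mean of $Y_j$ given the past at time $jh$ is $o(h)$, uniformly; if $D=\emptyset$, then $Y_j=0$. There are at most $T/h$ terms, and their conditional variances add up to at most $ThN^{C\eps}$. By Doob's inequality, the partial sums of $(Y_j)$ tend to $0$ uniformly, in probability.

By Step 2, w.o.p., $\tau_j=\tau\wedge(j+1)h$ for all $j$. The integral in~\eqref{avg} then differs from such a partial sum by at most $(h+N^{-\eta})N^{C\eps}$. The claim follows.

\emph{Step 4: the limiting equation.}
Let $u\in U_a$. Up to time $\tau$,
\[
\frac{\hat u\cdot X(t)}{N^a}-\frac{\hat u\cdot X(0)}{N^a}-\sum_{r:\beta_r\le a}(\hat u\cdot\zeta_r)\int_0^t\frac{\lambda_r(X(s))}{N^a}\,ds
\]
is a martingale whose previsible increasing process is at most $N^{-a+C\eps}$. The terms with $\beta_r<a$ are $O(N^{-\gamma+C\eps})$. For $\beta_r=a$, we have on $\cE_N$
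\[
N^{-a}\lambda_r(x)=\kappa_r\overline x_A^{\,y_r}x_D^{(y_r)}+O(N^{-\gamma+C\eps}).
\]
Write~\eqref{ODE} as $\dot\xi=\Psi(\xi)$. Doob's inequality and Relations~\eqref{lead} and~\eqref{avg} give
\[
\sup_{t\le\tau}\left|\Pi\Xb(t)-\xi(0)-\int_0^t\Psi(\Pi\Xb(s))\,ds\right|\longrightarrow0
\]
in probability. Since $\Psi$ is Lipschitz on $\cK$, Gr\"onwall's lemma shows that $\sup_{t\le\tau}|\Pi\Xb(t)-\xi(t)|\to0$ in probability. As $\cK$ is a neighborhood of $\xi([0,T])$, Relation~\eqref{exit} implies that $\tau=T$ with probability tending to $1$. This rules out an explosion and proves the first convergence. The other two follow from~\eqref{track} and from~\eqref{avg} with $y=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Inputs}]
All the $\beta_r$ are equal to $1$, and $D=\emptyset$. The fast species are those with $\alpha_i<1$. If $\alpha_i\ge1$, then $\alpha_i=1$, and $S_i$ is the only complex containing species $i$. The only fast network, if any, is $\cG_1$. It is obtained by merging these complexes $S_i$ with $\emptyset$. It is strongly connected, and its non-zero complexes are linearly independent, like those of the original network. Assumptions (A1) and (A2) thus hold.

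The balance equations and~\eqref{ODE} give~\eqref{lin}. The components of $\xi$ of level $a<1$ are constant, since no reaction has exponent $a$. By irreducibility, the algebraic equations of~\eqref{lin} express the corresponding $m_y$ as affine functions of the slow coordinates. These coordinates therefore solve an affine ODE, and satisfy $\dot z_i\ge-Cz_i$. They remain finite and positive, so $T_*=\infty$.
\end{proof}

We end with two examples. For the network~\eqref{ex1}, the quantity $x_2+2x_3+3x_4-x_1$ is conserved, and its leading part $z_2$ is the only slow variable. The balance equations read $z_1z_2=z_1^2z_3=1/2$ and $z_1^3z_4=7/2$. If $z_2^0=1$, then $\Xb(t)$ converges to $(1/2,1,2,28)$ for every $t>0$, whatever the other positive initial values.

Consider next a protein $P$ whose dimer $Q$ represses its gene, which is present in one copy, either free ($E$) or bound ($E'$):
\[
2P\rightleftharpoons Q,\qquad E+Q\rightleftharpoons E',\qquad E\to E+P,\qquad P\to\emptyset.
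\]
Take all $\kappa_r=1$, $\alpha_P=1$, $\alpha_Q=1/2$ and $\alpha_E=\alpha_{E'}=0$. Let $\beta_r=2$ for the reversible reactions and $\beta_r=1$ for the other two. This network is not weakly reversible, and all its species are fast. The network $\cG_2$ consists of the reversible reactions, and $\cG_1$ is obtained from it by erasing $P$. Both have deficiency zero, and (A3) holds. The slow variable is the leading part of $x_P+2x_Q+2x_{E'}$. Theorem~\ref{Main} gives $z_Q=z_P^2$ and the Hill equation
\[
\dot z_P=\frac1{1+z_P^2}-z_P.
\]

\end{document}
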